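\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\An}{{\mathcal A}_n}
\newcommand{\K}{{\mathcal K}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bU}{\overline U}
\newcommand{\hU}{\widehat U}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\tZ}{\widetilde Z_n}
\newcommand{\bP}{\overline P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Local limit approximations for Markov population processes\\
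with periodic or chaotic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We approximate the equilibrium and quasi-stationary distributions of density
dependent Markov jump processes on~$\Z^d$ whose deterministic limit has a
limit cycle, a hyperbolic strange attractor, or an attractor of Lorenz type.
The approximation is an explicit mixture of discrete normal laws. The centre
is drawn from the physical (SRB) measure of the attractor, and the covariance
solves a damped Lyapunov equation along the past orbit of the centre. The error
in total variation is $O(n^{-1/2}\log n)$, and the power of~$n$ cannot be
improved. If the attractor contains no fixed point, every point probability is
approximated with relative error $O(n^{-1/2}(\log n)^{7/2})$, apart from an
additive term smaller than any power of~$n$. The proof combines the generator
form of Stein's method with integration by parts along the attractor.
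\end{abstract}

\noindent{\it Keywords:} Markov population process; equilibrium distribution;
point probabilities; SRB measure; Lorenz attractor; Stein's method

\section{Introduction}

A density dependent Markov population process~$Z_n$, with typical population
size~$n$, is described to first order by a differential equation $\dot x=F(x)$
for $Z_n/n$ (Kurtz,~1981). Its equilibrium distribution~$\Pi_n$ is known in
great detail when this equation settles to a stable point. In one dimension,
Socoll \& Barbour~(2010) gave a translated Poisson approximation in total
variation, and Socoll \& Barbour~(2009) showed that it also approximates the
point probabilities. In higher dimensions, Barbour, Luczak \& Xia~(2018)
obtained a discrete normal approximation with total variation error
$O(n^{-1/2}\log n)$, and Barbour, Brightwell \& Luczak~(2025) described the
approach to equilibrium. However, interacting populations need not settle to a
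point. They may oscillate, and with three or more types they may be chaotic.
The linearized fluctuations then grow without bound, and no single normal law
can approximate~$\Pi_n$.

For general attractors, Faure \& Schreiber~(2014) and Budhiraja, Fraiman \&
Waterbury~(2019) located the supports of the weak limits of quasi-stationary
distributions. For perturbations of diffusion type, weak convergence to the
Sinai--Ruelle--Bowen (SRB) measure was proved for hyperbolic and geometric
Lorenz attractors by Kifer~(1988); see also Young~(1986), and Metzger \&
Morales~(2015) for sectional hyperbolic attractors. Such theorems concern
fixed sets of densities. They do not describe the distribution on the scale of
the fluctuations, still less the probabilities of individual states. On that
scale, normal profiles across a limit cycle were derived formally by Vance \&
Ross~(1996). For noisy chaotic maps, Heninger, Lippolis \& Cvitanovi\'c~(2015)
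proposed expanding the stationary density in Gaussians placed at periodic
points, with covariances taken from Lyapunov equations. We know of no published
local limit or total variation approximation on a strange attractor.

In this paper we prove such approximations, in any dimension. The class of
attractors is that of the sectional hyperbolic ones. It includes the classical
Lorenz attractor (Tucker,~2002) and, in three dimensions, every robustly
transitive attractor (Morales, Pacifico \& Pujals,~2004).
Theorem~\ref{th:tv} approximates~$\Pi_n$ in total variation by an explicit
normal mixture, to the same order as Barbour, Luczak \& Xia obtained at a
stable point. Theorem~\ref{th:local} is the corresponding local limit theorem,
with a relative error bound. No assumption is made about the process away from
the attractor.

The main ingredient is a smoothness estimate for the deterministic flow, proved
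in Section~2. It shows that a smooth measure on a small expanding surface keeps
a bounded logarithmic derivative on average, even if the surface is repeatedly
cut at a saddle point. The estimate is in the spirit of Lasota \&
Yorke~(1973). The use of measures on expanding surfaces and of transverse
derivatives follows Dolgopyat~(2004) and Gou\"ezel \& Liverani~(2006), and the
removal of the expanding part of a perturbation by integration by parts goes
back to Ruelle~(1997). In Section~3 we use the estimate to show that noise
along the attractor is absorbed by the mixing measure. The theorems are proved
in Section~4, by the generator approach to Stein's method (Barbour,~1988).

\subsection*{Preliminaries}

Let $J\subset\Z^d\setminus\{0\}$ be finite, and let $U\subset\R^d$ be bounded
and open. For each~$n$, let $Z_n$ be a Markov jump process whose transitions
from states $i\in\Z^d\cap nU$ are
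\[
   i\ \to\ i+j\quad\text{at rate}\quad n\lambda_j(i/n),\qquad j\in J.
\]
Its behaviour outside~$nU$ is arbitrary, and may include killing. Put
\[
   F(x):=\sum_{j\in J}j\lambda_j(x),\qquad A(x):=DF(x),\qquad
   \sigma^2(x):=\sum_{j\in J}jj^T\lambda_j(x),
\]
and let $\phi_t$ be the flow of~$F$. Our assumptions are as follows.

\medskip\noindent
{\bf A1:} The set $J$ generates the group~$\Z^d$, and each $\lambda_j$ is
strictly positive and of class~$C^2$ on a neighbourhood of~$\bU$.

\medskip\noindent
{\bf A2:} $\phi_t(\bU)\subset U$ for all $t>0$. We write
$\Lambda:=\bigcap_{t>0}\phi_t(\bU)$.

\medskip\noindent
{\bf A3:} Over $\Lambda$ there is a continuous $D\phi_t$-invariant splitting
$\R^d=E^s_x\oplus E^c_x$, with $\dim E^c_x=k\ge1$. For some $C,\theta>0$ and
all $x\in\Lambda$, $t\ge0$ and $v,w\in E^c_x$,
\begin{gather*}
   \|D\phi_t|_{E^s_x}\|\le Ce^{-\theta t},\qquad
   \|D\phi_t|_{E^s_x}\|\,\|(D\phi_t|_{E^c_x})^{-1}\|\le Ce^{-\theta t},\\
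   |v\wedge w|\le Ce^{-\theta t}\,|D\phi_tv\wedge D\phi_tw|.
\end{gather*}
At each zero of $F$ in~$\Lambda$, the matrix $A$ has no eigenvalue on the
imaginary axis. If $k=1$, there are no such zeros.

\medskip\noindent
{\bf A4:} There is a probability measure $\mu$ on~$\Lambda$ such that
$T^{-1}\int_0^T\delta_{\phi_tx}\,dt\to\mu$ weakly as $T\to\infty$, for Lebesgue
almost every $x\in U$.

\medskip
A linearly stable limit cycle satisfies A3 and~A4 with $k=1$. For $k\ge2$,
Assumption~A3 is the usual definition of sectional hyperbolicity, and A4 holds
automatically if $\Lambda$ is transitive; see Theorem~\ref{th:srb}. Every
$C^2$ vector field on a neighbourhood of~$\bU$, that of Lorenz included, is the
drift of a multitype birth and death process satisfying~A1.

We now define the approximation. For $x\in\Lambda$, let $Q(x)$ be the
orthogonal projection onto~$E^c_x$. Fix any $\kappa>\sup_{\bU}\|A\|$, let
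$\Psi_{s,t}$ be the propagator of the linear equation
$\dot w_t=\{A(\phi_tx)-\kappa Q(\phi_tx)\}w_t$, and put
\begin{equation}\label{Sigma}
   \Sigma(x):=\int_{-\infty}^0\Psi_{s,0}\,\sigma^2(\phi_sx)\,\Psi_{s,0}^T\,ds .
\end{equation}
We shall see that $\Sigma$ is continuous and positive definite. Writing
\[
   g_n(i;x,\Sigma):=(2\pi n)^{-d/2}(\det\Sigma)^{-1/2}
      \exp\Bigl\{-\frac1{2n}(i-nx)^T\Sigma^{-1}(i-nx)\Bigr\},
\]
we define
\begin{equation}\label{nu}
   \nu_n(i):=\int_\Lambda g_n(i;x,\Sigma(x))\,\mu(dx),\qquad i\in\Z^d .
\end{equation}
Without the damping term~$-\kappa Q$, the integral~\eqref{Sigma} would be the
covariance of the linearized fluctuations, which is infinite along~$E^c$. The
damping does not affect the covariance orthogonal to~$E^c$. At a stable
point~$c$ in one dimension, with $Q=0$, the formula gives the variance
$\sigma^2(c)/\{-2F'(c)\}$ of Socoll \& Barbour.

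Let $\Pi_n$ be any subinvariant measure of~$Z_n$, meaning that
\[
   \sum_i\Pi_n(i)\,\pr_i[Z_n(t)=i']\le\Pi_n(i')\qquad\text{for all $t$ and $i'$}.
\]
Equilibrium and quasi-stationary distributions both have this property. Fix a
compact neighbourhood $B\subset U$ of~$\Lambda$, suppose that
$0<\Pi_n(nB)<\infty$, and write $\Pi_n^B$ for $\Pi_n$ conditioned on~$nB$. We
use $\|\cdot\|_1$ for the norm of $\ell^1(\Z^d)$.

\begin{theorem}\label{th:tv}
Under Assumptions A1--A4, there is a constant $C$ such that, for all $n\ge2$,
\[
   \|\Pi_n^B-\nu_n\|_1\ \le\ Cn^{-1/2}\log n .
\]
\end{theorem}

\begin{theorem}\label{th:local}
Suppose in addition that $F$ has no zero in~$\Lambda$. Then, for each $K>0$,
there is a constant $C_K$ such that, for all $n\ge2$ and all $i\in\Z^d$,
\[
   |\Pi_n^B(i)-\nu_n(i)|\ \le\ C_K\,n^{-1/2}(\log n)^{7/2}\,\nu_n(i)+C_Kn^{-K}.
\]
\end{theorem}

The constants do not depend on the choice of~$\Pi_n$, or on what $Z_n$ does
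outside~$nU$. If $\Pi_n$ is a probability distribution, removing the
conditioning adds at most $2\{1-\Pi_n(nB)\}$ to either bound. If there are
several attractors, the theorems give the form of~$\Pi_n$ near each of those
that satisfy the assumptions, but not their relative weights. For the Lorenz
attractor, which contains a saddle point, we do not claim a relative bound at
every state. Theorem~\ref{th:tv} then shows that the relative error is at
most~$\eta$ outside a set of $\nu_n$-measure $O(\eta^{-1}n^{-1/2}\log n)$.

The power $n^{-1/2}$ is best possible. To see this, adjoin an independent
coordinate with immigration rate $\gamma n$ and per capita death rate~$\gamma$,
where $\gamma$ is large. The assumptions still hold. The new coordinate has
equilibrium distribution ${\rm Po}(n)$, whereas under~$\nu_n$ it is discrete
normal, and the distance between these two laws is of exact order~$n^{-1/2}$.

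We record two consequences. Let $H$ denote Shannon entropy, and let $H_\mu(\e)$
be the entropy of~$\mu$ on the partition of~$\R^d$ into cubes of side~$\e$.

\begin{corollary}\label{cor}
Under Assumptions A1--A4:
\begin{enumerate}
\item $H(\Pi_n^B)=\frac d2\log n+H_\mu(n^{-1/2})+O(1)$;
\item uniformly in $i\in nB$ and $1\le S\le n$,
\[
  \Bigl\|\frac1S\int_0^S\pr_i[Z_n(t)\in\cdot\,]\,dt-\nu_n\Bigr\|_1
     =O\bigl((n^{-1/2}+S^{-1})\log n\bigr).
\]
\end{enumerate}
\end{corollary}

\noindent
Thus, if $\mu$ has information dimension~$d_1$, the effective number
$\exp H(\Pi_n^B)$ of states occupied in equilibrium is $n^{(d+d_1)/2+o(1)}$.

For the proofs, we modify the $\lambda_j$ outside a neighbourhood of~$\bU$, so
that they are bounded above and away from zero on~$\R^d$, with bounded first
and second derivatives. Let $\tZ$ be the resulting process on~$\Z^d$; it agrees
with~$Z_n$ until it leaves~$nU$. Its semigroup~$P_t$ and generator~$\An$ act on
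measures by
\[
   (\nu\An)(i)=n\sum_{j\in J}\Bigl\{\lambda_j\Bigl(\frac{i-j}n\Bigr)\nu(i-j)
         -\lambda_j\Bigl(\frac in\Bigr)\nu(i)\Bigr\}.
\]
Our plan is to show that $\|\nu_n\An\|_1=O(n^{-1/2})$, and that an average
of~$P_t$ over a time interval of length $O(\log n)$ is a strict contraction.
The average is needed because the phase of a limit cycle, for instance, is
forgotten only after a time of order~$n$. Throughout, $C$ and~$c$ denote
positive constants that may change from line to line, and $n$ is assumed to be
large.

\section{Smoothness along the attractor}

This section concerns only the flow. Note first that $F(x)\in E^c_x$
on~$\Lambda$. Indeed, along an orbit, the $E^s$-component of~$F$ solves the
variational equation $\dot v=Av$ and is bounded for negative times, and so it
vanishes. The zeros of~$F$ in~$\bU$ belong to~$\Lambda$ and are finite in
number.

Let $\mathcal G$ be the manifold of orthogonal projections of rank~$k$. We lift
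the flow to $\R^d\times\mathcal G$, letting $x_t=\phi_tx_0$ and letting $Q_t$
project onto $D\phi_t(x_0)\ran Q_0$. This is the flow of the $C^1$ system
\begin{equation}\label{lift}
   \dot x=F(x),\qquad \dot Q=(I-Q)A(x)Q+QA(x)^T(I-Q),
\end{equation}
and $\hL:=\{(x,Q(x)):x\in\Lambda\}$ is invariant. Along any lifted orbit, let
$\Psi_{s,t}$ be the propagator of $A(x_t)-\kappa Q_t$, let $\Xi_{s,t}$ be the
derivative of~$Q_t$ with respect to~$Q_s$ for fixed~$x_s$, and write
$F_t:=F(x_t)$.

\begin{lemma}\label{lem:nbhd}
There is an open neighbourhood $\hU\subset U\times\mathcal G$ of~$\hL$ whose
closure is mapped into~$\hU$ at all positive times and is uniformly attracted
to~$\hL$. For each zero $z\in\Lambda$ of~$F$, there are a closed ball~$N_z$
centred at~$z$, a vector valued $C^2$ function $\omega=\omega^z$ on the doubled
ball~$2N_z$, and numbers $0<\gamma_-<\gamma_+$. The balls $2N_z$ are disjoint
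and lie in~$U$. These can be chosen so that, with a smaller $\theta>0$, the
following hold along lifted orbits in~$\hU$, for $s\le t$:
\begin{enumerate}
\item $\|\Psi_{s,t}\|+\|\Xi_{s,t}\|\le Ce^{-\theta(t-s)}$;
\item $|v_s\wedge w_s|\le Ce^{-\theta(t-s)}|v_t\wedge w_t|$, for solutions of
the variational equation with $v_s,w_s\in\ran Q_s$;
\item on $2N_z$, we have $|\omega|\le C|F|$,
$\omega\cdot(D\omega\,F)\ge\gamma_+|\omega|^2$ and $|\nabla\omega_1|\ge c$;
moreover, $|Q\nabla\omega_1(x)|\ge c$ if $x\in 2N_z$ and $(x,Q)\in\hU$;
\item if $F_s\in\ran Q_s$ and the orbit stays in $N_z$ during $[s,t]$, then
$|F_t|\ge ce^{-\gamma_-(t-s)}|F_s|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check (1) on~$\hL$. The map induced by $D\phi_t$ on $\R^d/E^c$ has
norm at most $C\|D\phi_t|_{E^s}\|$. The tangent space to~$\mathcal G$ is
${\rm Hom}(E^c,\R^d/E^c)$, so the bound for~$\Xi$ is the second inequality
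of~A3. Next let $w_t=\Psi_{s,t}w_s$. By variation of constants,
$(I-Q_t)w_t=(I-Q_t)D\phi_{t-s}w_s$, and this decays exponentially. The bound
for~$\Psi$ now follows from
\[
   \tfrac12\tfrac d{dt}|w_t|^2\le-(\kappa-\|A(x_t)\|)|w_t|^2+\kappa|(I-Q_t)w_t|^2 .
\]
On $\hL$, part (2) is assumed in~A3.

Extend $Q(\cdot)$ continuously to a neighbourhood of~$\Lambda$, and choose $T$
such that $\|\Xi_{0,T}\|\le1/4$ on~$\hL$. Near~$\hL$, we then have
\[
   \dist(Q_T,Q(x_T))\le\tfrac12\dist(Q_0,Q(x_0))+o(1)
   \qquad\text{as }\dist(x_0,\Lambda)\to0 .
\]
Since $\Lambda$ is asymptotically stable by~A2, so is~$\hL$. It therefore has
arbitrarily small neighbourhoods~$\hU$ of the kind described, namely the
sublevel sets of a Lyapunov function. The ratios bounded in (1) and~(2) are
submultiplicative and continuous, and at a suitable fixed time they are at most
$1/4$ on~$\hL$. Hence (1) and~(2) hold on any small enough~$\hU$.

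Now let $z$ be a zero, so that $k\ge2$. Let $\gamma_1\le\gamma_2\le\cdots$ be
the real parts of the eigenvalues of $A(z)$ on~$E^c_z$. There are independent
vectors in~$E^c_z$ with growth rates $\gamma_1$ and~$\gamma_2$, so A3 gives
$\gamma_1+\gamma_2>0$. We can therefore choose
\[
   \max\{0,-\gamma_1\}<\gamma_-<\gamma_+<\min\{\gamma_l:\gamma_l>0\}.
\]
The unstable subspace of $A(z)$ is non-trivial and lies in~$E^c_z$. Give it
coordinates in which $v\cdot A(z)v>\gamma_+|v|^2$ for $v\ne0$. The local stable
manifold of~$z$ is a $C^2$ graph over the stable subspace, and we let $\omega$
be the unstable coordinate minus the graph function. The $C^1$ function
$D\omega\,F$ vanishes where $\omega$ does. It thus equals $M(x)\omega(x)$,
where $M$ is continuous and $M(z)$ is the unstable block of~$A(z)$. Also $A(z)$
is invertible, and $\nabla\omega_1(z)$ is not orthogonal to~$E^c_z$. Part~(3)
follows by continuity, if first $N_z$ and then $\hU$ are small enough.

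Finally, choose an inner product on~$\R^d$ with
$(v,A(z)v)>-\gamma_-(v,v)$ for $0\neq v\in E^c_z$. This inequality persists for
$A(x)$ and $v\in\ran Q$, if $(x,Q)$ is near $(z,Q(z))$. Since
$\dot F_t=A(x_t)F_t$, part~(4) follows.
\end{proof}

For $\delta>0$, a {\em $\delta$-sheet\/} consists of a $C^2$ immersion $x_0(u)$
of an open set $O\subset\R^k$, and a $C^1$ weight $\rho(u)\ge0$ with compact
support in~$O$, such that
\[
   \partial_1x_0=F(x_0),\qquad |F(x_0)|\ge\delta,\qquad (x_0,Q_0)\in\hU .
\]
Here $\partial_1=\partial/\partial u_1$, and $Q_0(u)$ projects onto the tangent
plane. We transport the sheet by the lifted flow, and let $\Delta_t(u)$ be the
$k$-dimensional Jacobian of $u\mapsto x_t(u)$. A shift in~$u_1$ is the same as
a shift in time, so that
\begin{equation}\label{shift}
  \partial_1x_t=F_t,\qquad\partial_1Q_t=\dot Q_t,\qquad
  \partial_1\log\Delta_t=\tfrac d{dt}\log\Delta_t=a_t:=\tr\{Q_tA(x_t)\}.
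\end{equation}
For functions $f$ of~$u$, write
\[
   \la f\ra:=\int_{\{\rho>0\}}f\rho\,du,\qquad
   |\nabla_tf|:=\sup_{\xi\ne0}\frac{|\partial_\xi f|}{|\partial_\xi x_t|}.
\]
Thus $\nabla_t$ is the gradient along the surface at time~$t$. We measure the
irregularity of the sheet by
\[
   r_t:=1+|\nabla_t\log(\rho/\Delta_t)|+|\nabla_tQ_t|,\qquad
   b:=1+|\partial_1\log\rho| .
\]
If $V(u)\in\ran Q_t(u)$ is of class~$C^1$, its divergence along the surface is
$\dv_tV=\sum_l\partial_{\xi_l}x_t\cdot\partial_{\xi_l}V$, where the vectors
$\partial_{\xi_l}x_t$, $1\le l\le k$, are orthonormal. The divergence theorem,
applied to $(\rho/\Delta_t)V$, gives
\begin{equation}\label{ibp}
   |\la\dv_tV\ra|\ \le\ \la r_t|V|\ra .
\end{equation}

The next lemma bounds all the derivatives that we need in terms of
\[
   W_t:=1+\int_0^te^{-\theta(t-s)}|F_s|^{-2}\,ds\qquad\text{and}\qquad
   R_t:=e^{-\theta t}r_0+bW_t .
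\]
In Lemmas \ref{lem:point}--\ref{lem:trans}, the constants $C$ may depend
on~$\delta$.

\begin{lemma}\label{lem:point}
For any $\delta$-sheet and $0\le s\le t$, we have $|F_t|^{-2}\le CW_t$,
\[
   r_t+|\nabla_tx_s|+|\nabla_tQ_s|\le CR_t\qquad\text{and}\qquad
   |\nabla_t\Psi_{s,t}|\le C(t-s)e^{-\theta(t-s)}R_t .
\]
\end{lemma}

\begin{proof}
In unit time, $|F_t|$ changes by at most a factor~$e^\kappa$. Since
$|F_0|\ge\delta$, the first bound follows.

Fix $u$ and~$t$, take $\xi$ with $|\partial_\xi x_t|=1$, and write
$v_s:=\partial_\xi x_s=\alpha_sF_s+v_s^\perp$, with $v_s^\perp$ orthogonal
to~$F_s$. Both $v_s$ and~$F_s$ solve the variational equation. Hence, by
Lemma~\ref{lem:nbhd}\,(2),
\[
   |v_s^\perp|=\frac{|v_s\wedge F_s|}{|F_s|}\le\frac{Ce^{-\theta(t-s)}}{|F_s|},
   \qquad
   |\dot\alpha_s|=\frac{|F_s\cdot(A+A^T)v_s^\perp|}{|F_s|^2}
      \le\frac{Ce^{-\theta(t-s)}}{|F_s|^2}.
\]
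Since $F$ is bounded and $|\alpha_t|\le|F_t|^{-1}$, it follows that
$|v_0^\perp|\le Ce^{-\theta t}$, and that
\begin{equation}\label{alpha}
   \sup_{s\le t}(|\alpha_s|+|v_s^\perp|)
      +\int_0^t(|\dot\alpha_s|+|v_s^\perp|)\,ds\ \le\ CW_t .
\end{equation}

Put $p_s:=\partial_\xi Q_s-\alpha_s\dot Q_s$. By~\eqref{shift}, the pair
$(v_s^\perp,p_s)$ is the derivative of $(x_s,Q_s)$ in the direction
$\xi_s:=\xi-\alpha_s{\bf e}_1$, where ${\bf e}_1$ is the first coordinate
vector. In particular, $|p_0|\le r_0|v_0^\perp|$. The pair solves the
linearization of~\eqref{lift} with the forcing term
$-\dot\alpha_s(F_s,\dot Q_s)$. By variation of constants and the bound
on~$\Xi$,
\[
   |p_s|\le Ce^{-\theta s}|p_0|
      +C\int_0^se^{-\theta(s-s')}(|v_{s'}^\perp|+|\dot\alpha_{s'}|)\,ds',
\]
and so
\begin{equation}\label{p}
   \sup_{s\le t}|p_s|+\int_0^t|p_s|\,ds\ \le\ C(e^{-\theta t}r_0+W_t).
\end{equation}
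The bounds on $\nabla_tx_s$ and $\nabla_tQ_s$ follow from \eqref{alpha}
and~\eqref{p}.

For the density, \eqref{shift} gives
\[
   \partial_\xi\log\frac\rho{\Delta_t}
   =\partial_{\xi_0}\log\frac\rho{\Delta_0}+\alpha_0(\partial_1\log\rho-a_0)
       -\int_0^t\partial_\xi a_s\,ds .
\]
The first term is at most $r_0|v_0^\perp|$ in modulus, and the second at most
$CbW_t$. In the third,
$\partial_\xi a_s=\alpha_s\dot a_s+O(|v_s^\perp|+|p_s|)$. We integrate
$\alpha_s\dot a_s$ by parts in~$s$. As $a_s$ is bounded, \eqref{alpha}
and~\eqref{p} show that the third term is $O(R_t)$. Hence $r_t\le CR_t$. The
last assertion follows from Lemma~\ref{lem:nbhd}\,(1) and
\[
   \partial_\xi\Psi_{s,t}=\int_s^t\Psi_{s',t}\,
       \partial_\xi\{A(x_{s'})-\kappa Q_{s'}\}\,\Psi_{s,s'}\,ds' .\qedhere
\]
\end{proof}

If $F$ has no zeros in~$\Lambda$, then $W_t$ is bounded. Otherwise it is large
after a close passage to a zero. We now show that such passages are rare, by
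using the very smoothness that we are trying to prove.

\begin{lemma}\label{lem:mean}
There are an integer $q\ge2$ and a constant $c>0$, not depending on~$\delta$,
such that every $\delta$-sheet with $\la r_0+b^q\ra<\infty$ satisfies
\[
   \la R_t\ra\ \le\ C\bigl(e^{-ct}\la r_0\ra+\la b^q\ra\bigr),\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
We may suppose that there are zeros. As $\gamma_-<\gamma_+$, we can choose
$0<\beta<1$ and $p=q/(q-1)$ so close to~$1$ that
$\beta\gamma_+-(2p-\beta)\gamma_->0$ for every~$z$. Put
$\Omega:=\sum_z|\omega^z_1|^{-\beta}{\bf 1}_{N_z}$.

We first bound the mean of~$\Omega$. Let $\zeta\geq0$ be smooth, equal to~$1$
on~$N_z$ and supported in the interior of~$2N_z$. For $\eta>0$, let
$f_\eta(y):=\int_0^y(\eta+|y'|)^{-\beta}dy'$, and take
\[
   V:=\zeta(x_t)\,f_\eta(\omega_1(x_t))\,Q_t\nabla\omega_1(x_t)
\]
in~\eqref{ibp}. Since $\beta<1$, the field $V$ is bounded uniformly in~$\eta$,
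and
\[
   \dv_tV=\zeta\,(\eta+|\omega_1|)^{-\beta}\,|Q_t\nabla\omega_1|^2+O(r_t).
\]
Letting $\eta\to0$, and using Lemmas~\ref{lem:nbhd}\,(3) and~\ref{lem:point},
we obtain
\begin{equation}\label{hardy}
   \la\Omega(x_t)\ra\ \le\ C\la R_t\ra .
\end{equation}

Next, let $\delta'\le\delta$ be a positive lower bound for~$|F|$ on
$\bU\setminus\bigcup_zN_z$. Suppose that $|F_t|<\delta'e^{-\kappa}$. Then $x_t$
lies in some~$N_z$. The current visit to~$N_z$ began at a time $s_0\ge0$ with
$|F_{s_0}|\ge\delta'$, and hence $s_0\le t-1$. For $s_0\le s\le s_0+1$, we have
$|F_s|\ge\delta'e^{-\kappa}$, and Lemma~\ref{lem:nbhd}\,(3) and~(4) give
\[
   |F_t|^{-2p}\le C|\omega(x_t)|^{-\beta}|F_t|^{-(2p-\beta)}
      \le Ce^{-\{\beta\gamma_+-(2p-\beta)\gamma_-\}(t-s)}\,\Omega(x_s).
\]
Integrating over these~$s$, we find that, in all cases,
\[
   |F_t|^{-2p}\le C+C\int_0^te^{-c(t-s)}\Omega(x_s)\,ds .
\]
By H\"older's inequality, $W_t^p$ satisfies a bound of the same form, with an
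exponent $c'\in(0,\theta)$ in place of~$c$.

Now $bW_t\le\eta W_t^p+C_\eta b^q$ for any $\eta>0$. Hence, by~\eqref{hardy},
\[
   \la R_t\ra\le e^{-\theta t}\la r_0\ra+C_\eta\la b^q\ra
        +C\eta\int_0^te^{-c'(t-s)}\la R_s\ra\,ds .
\]
The function $\la R_t\ra$ is locally bounded, because $W_t\le Ce^{2\kappa t}$.
Choose $\eta$ with $C\eta=c'/2$, and apply Gronwall's inequality to
$e^{c't}\la R_t\ra$.
\end{proof}

The following lemma shows that a displacement of a sheet, in any direction,
has a bounded effect on later expectations.

\begin{lemma}\label{lem:trans}
Let $Y$ be a vector field near the image of a $\delta$-sheet, with $C^1$ norm
at most~$1$. Then, for $h\in C^1(\R^d)$ and $T\ge0$,
\[
   |\la D(h\circ\phi_T)(x_0)\,Y(x_0)\ra|\ \le\
      C\la r_0+b^q\ra\,\bigl(\|h\|_\infty+e^{-\theta T}\|Dh\|_\infty\bigr).
\]
\end{lemma}

\begin{proof}
Put $w_t:=\Psi_{0,t}Y(x_0)$ and $f_t:=h\circ\phi_{T-t}$. Then
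\[
   \tfrac d{dt}\{Df_t(x_t)w_t\}=Df_t(x_t)\{\dot w_t-A(x_t)w_t\}
      =-\kappa\,Df_t(x_t)Q_tw_t ,
\]
and
\[
   Df_t(x_t)Q_tw_t=\dv_t\{f_t(x_t)Q_tw_t\}-f_t(x_t)\dv_t(Q_tw_t).
\]
By Lemmas \ref{lem:nbhd} and~\ref{lem:point}, $|w_t|\le Ce^{-\theta t}$ and
$|\nabla_t(Q_tw_t)|\le C(1+t)e^{-\theta t}R_t$. Thus \eqref{ibp} gives
\[
   |\la Df_t(x_t)Q_tw_t\ra|\le C\|h\|_\infty(1+t)e^{-\theta t}\la R_t\ra .
\]
Integrate over $[0,T]$ using Lemma~\ref{lem:mean}, and note that
$|Df_T(x_T)w_T|\le Ce^{-\theta T}\|Dh\|_\infty$.
\end{proof}

We shall start from sheets of a particular form. Let $2\delta_0$ be the infimum
of~$|F|$ on $\bU\setminus\bigcup_zN_z$, and put
$\Lambda_0:=\{x\in\Lambda:|F(x)|\ge\delta_0\}$. This set is not empty, since
$\Lambda$ contains the unstable manifold of each zero. For $x'\in\Lambda_0$,
take orthonormal vectors ${\bf f}_2,\dots,{\bf f}_k\in E^c_{x'}$ orthogonal
to~$F(x')$. For $|x-x'|\le\ell_*$ and $0<\ell\le\ell_*$, the {\em basic sheet
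with centre~$x$ and width~$\ell$\/} is
\[
   x_0(u):=\phi_{u_1}\Bigl(x+\ell\sum_{l=2}^ku_l{\bf f}_l\Bigr),
   \qquad u\in(1,2)^k .
\]
Its weight $\rho$ is a fixed probability density, the $q$-th power of a smooth
non-negative function with compact support in $(1,2)^k$, so that
$\la|\nabla\log\rho|^q\ra<\infty$. If $\ell_*\le1/2$ is small enough, all basic
sheets are $\delta$-sheets for one fixed~$\delta$, with $\la b^q\ra\le C$ and
$\la r_0\ra\le C/\ell$. Hence, by Lemma~\ref{lem:mean},
\begin{equation}\label{basic}
   \la R_t\ra\ \le\ C(1+e^{-ct}/\ell).
\end{equation}

The main result of this section is that basic sheets become equidistributed in
logarithmic time, even for rapidly varying test functions.

\begin{theorem}\label{th:equi}
For each $\eta>0$, there is a constant $C_\eta$ with the following property.
Take any basic sheet of width~$\ell$, any $M\ge2$, and any $h\in C^1(\R^d)$
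with $\|h\|_\infty\le1$ and $\|Dh\|_\infty\le M$. Then
\[
   \Bigl|\frac1T\int_0^T\la h(x_t)\ra\,dt-\mu(h)\Bigr|\le\eta
   \qquad\text{for all }T\ge C_\eta\log(M/\ell).
\]
\end{theorem}

\begin{proof}
Write $m_t(f):=\la f(x_t)\ra$, $t_0:=1+c^{-1}\log(1/\ell)$ and
$s_0:=\theta^{-1}\log M$, with $c$ as in~\eqref{basic}. Then $\la R_t\ra\le C$
for $t\ge t_0$. We first construct an integral operator~$\K$, depending only
on~$\eta$ and having a continuous kernel with compact support in $U\times U$,
such that
\begin{equation}\label{moll}
   |m_t(f)-m_t(\K f)|\le\eta\qquad\text{for }f=h\circ\phi_s,\ t\ge t_0,\ s\ge s_0 .
\end{equation}

By Lemma~\ref{lem:point}, $m_t(|F|^{-2})\le C$ for $t\ge t_0$. Choose $\delta$
so small that $m_t\{|F|<2\delta\}\le\eta/2$ for all such~$t$. Cover the compact
set $\phi_1(\bU)\cap\{|F|\ge2\delta\}$ by finitely many flow boxes in
$U\cap\{|F|>\delta\}$, with $C^2$ charts $\chi_l$ satisfying
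$D\chi_l\,F={\bf e}_1$. Take smooth functions $\psi_l\ge0$ with compact support
in these boxes, whose sum is at most~$1$ and equals~$1$ on the compact set. By
normalizing $q$-th powers of bump functions, we can arrange that
$|\nabla\psi_l|^q\le C\psi_l^{q-1}$. For small $w\in\R^d$, the map
$\tau_l^w:=\chi_l^{-1}(\chi_l+w)$ is defined near the support of~$\psi_l$, and
it preserves the vector field~$F$.

For $t\ge t_0$, the pairs $(x_t,Q_t)$ lie in a fixed compact subset of~$\hU$.
So, for all small enough~$w$, the immersion $\tau_l^w\circ x_t$ with weight
$\rho\,\psi_l(x_t)$ is a $\delta$-sheet. Its tangent projection, and the
logarithm of the ratio of its Jacobian to~$\Delta_t$, are functions of
$(x_t,Q_t)$ with bounded $C^1$ norms. The quantity $\la r_0+b^q\ra$ for this new
sheet is therefore at most a constant times the quantity $\la r_t+b^q\ra$ for
the original sheet, which is bounded. The partial derivatives of $\tau^w_l$
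with respect to~$w$ are of the form $Y\circ\tau_l^w$, where $Y$ is a column of
$(D\chi_l)^{-1}$. Lemma~\ref{lem:trans} thus gives
\[
   |m_t(\psi_l\cdot f\circ\tau_l^w)-m_t(\psi_lf)|\le C|w| ,
\]
with $C$ depending only on~$\eta$. Hence \eqref{moll} holds for
\[
   \K f:=\sum_l\psi_l\int f\circ\tau_l^w\,\vartheta(w)\,dw,
\]
if $\vartheta$ is a continuous probability density supported close enough to
the origin. Changing variables from $w$ to $\tau_l^w(x)$ shows that the kernel
of~$\K$ is as required.

Now consider one fixed~$h$, with $\mu(h)=0$. By~A4, the averages
$h_S:=S^{-1}\int_{s_0}^{s_0+S}h\circ\phi_s\,ds$ tend to zero in $L^1(U)$ as
$S\to\infty$. So $\K h_S\to0$ uniformly, and \eqref{moll} gives
$|m_t(h_S)|\le\eta+o(1)$. Since $\eta$ is arbitrary and $t_0$ does not depend
on it, we deduce that, for every $C^1$ function~$f$,
\begin{equation}\label{cesaro}
   \frac1S\int_0^Sm_{t+s}(f)\,ds\ \to\ \mu(f),
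\end{equation}
uniformly over basic sheets and $t\ge t_0$. By approximation, this also holds
uniformly for $f$ in any compact subset of $C(\bU)$.

The set $\{\K f:\|f\|_\infty\le1\}$ is relatively compact in $C(\bU)$. Choose
$S=S(\eta)$ so that the error in~\eqref{cesaro} is at most~$\eta$ on this set.
For any $h$ as in the theorem, \eqref{moll} with $f=h\circ\phi_{s_0}$ now gives
\[
   \Bigl|\frac1S\int_0^Sm_{t+s}(h)\,ds-\mu(\K f)\Bigr|\le2\eta
   \qquad\text{for all }t\ge t_0+s_0 .
\]
Averaging over many consecutive intervals of length~$S$, and
using~\eqref{cesaro} for~$h$, shows that $|\mu(h)-\mu(\K f)|\le2\eta$. So the
average of $m_t(h)$ over every interval of length~$S$ after time $t_0+s_0$ is
within $4\eta$ of~$\mu(h)$. The average over $[0,T]$ is then within $6\eta$
of~$\mu(h)$ if $T\ge(t_0+s_0+S)/\eta$, and the theorem follows.
\end{proof}

\section{The evolution of normal mixtures}

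We now return to the Markov process, and write $\e:=n^{-1/2}$. Covariance
matrices will range over a compact convex set of positive definite matrices,
on which the constants may depend. For given $i$, $x$ and~$\Sigma$, put
\[
   y:=\e(i-nx),\qquad w:=\Sigma^{-1}y,\qquad g:=g_n(i;x,\Sigma),\qquad
   g^*:=(1+|y|^3)e^{C\e|y|}g,
\]
where the constant in $g^*=g_n^*(i;x,\Sigma)$ is large enough. Note that
$i/n=x+\e y$ and $\sum_ig^*\le C$. For a vector~$v$ and a symmetric
matrix~$\Gamma$,
\begin{equation}\label{Dg}
   D_xg\,[v]=\e^{-1}(v\cdot w)\,g,\qquad
   D_\Sigma g\,[\Gamma]=\tfrac12\{w^T\Gamma w-\tr(\Sigma^{-1}\Gamma)\}\,g .
\end{equation}
The first lemma is a pointwise form of the linear noise approximation.

\begin{lemma}\label{lem:gauss}
With $F$, $A$ and $\sigma^2$ evaluated at~$x$,
\[
   \bigl|(g_n(\cdot\,;x,\Sigma)\An)(i)-D_xg\,[F]
      -D_\Sigma g\,[A\Sigma+\Sigma A^T+\sigma^2]\bigr|\ \le\ C\e g^* .
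\]
\end{lemma}

\begin{proof}
The ratio $g_n(i-j;x,\Sigma)/g$ equals
$\exp\{\e j\cdot w-\frac12\e^2j^T\Sigma^{-1}j\}$, which is
\[
   1+\e j\cdot w+\tfrac12\e^2\{(j\cdot w)^2-j^T\Sigma^{-1}j\}+O(\e^3g^*/g).
\]
Also $\lambda_j((i-j)/n)=\lambda_j(i/n)-\e^2j\cdot\nabla\lambda_j(i/n)+O(\e^4)$.
Summing over~$j$, we find that the first term in the lemma is
\[
  \Bigl\{\e^{-1}F(i/n)\cdot w-\tr A(i/n)\Bigr\}g
      +D_\Sigma g\,[\sigma^2(i/n)]+O(\e g^*).
\]
Now substitute $F(i/n)=F(x)+\e A(x)y+O(\e^2|y|^2)$, and replace $i/n$ by~$x$ in
the other two terms, at a cost of $O(\e g^*)$. By~\eqref{Dg},
$D_\Sigma g\,[A\Sigma+\Sigma A^T]=(w\cdot Ay-\tr A)g$, and the lemma follows.
\end{proof}

Next we collect three facts about the early behaviour of~$\tZ$.

\begin{lemma}\label{lem:early}
\begin{enumerate}
\item For any neighbourhood $B'$ of~$\Lambda$, there are $T_0,c>0$ such that
the following holds. If $\tZ(0)\in nB$, then, with probability at least
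$1-e^{-cn}$, the process lies in~$nU$ throughout $[0,n]$ and in~$nB'$
throughout $[T_0,n]$.
\item From any state in $nN_z$, the mean time to leave $nN_z$ is at most
$C\log n$.
\item There are $0<c_0<c_1$ such that, uniformly in $i\in nU$ and $1\le t\le2$,
\[
   \inf_{2c_0I\le\Gamma\le c_1I}
      \|\delta_iP_t-g_n(\cdot\,;\phi_t(i/n),\Gamma)\|_1\ \to\ 0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $\eta$ so small that the $2\eta$-neighbourhood of~$\Lambda$
lies in $B\cap B'$, and the $\eta$-neighbourhood of the forward orbit of~$B$
lies in~$U$. Choose $T_0$ so that $\phi_t(\bU)$ is within~$\eta$ of~$\Lambda$
for $t\ge T_0$. Then apply Theorem~\ref{th:lln} on the intervals
$[mT_0,(m+2)T_0]$, $0\le m\le n/T_0$.

For (2), let $G(i):=|\omega(i/n)|^2+K/n$, with $K\ge1$ to be chosen. A jump~$j$
changes $\omega$ by $n^{-1}D\omega\,j+O(n^{-2})$. Let $\Delta_jG$ be the
corresponding change in~$G$, and let $\An$ act on functions. Since $\sigma^2$
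is positive definite, Lemma~\ref{lem:nbhd}\,(3) gives, on~$nN_z$,
\[
   \An G\ge\gamma_+|\omega|^2+c/n,\qquad
   \sum_jn\lambda_j(\Delta_jG)^2\le C(|\omega|^2/n+n^{-3}),
\]
with $c$ and $C$ not depending on~$K$. Also $|\Delta_jG|\le G/2$ for large~$n$.
As $\log(1+s)\ge s-s^2$ for $|s|\le1/2$, and $G\ge K/n$, we have
\[
   G\,\An\log G\ \ge\ (\gamma_+-C/K)|\omega|^2+c/n-Cn^{-2}.
\]
Fixing $K$ large, we obtain $\An\log G\ge c'>0$ on~$nN_z$ for large~$n$. Since
$|\log G|\le C\log n$ on $2nN_z$, part~(2) follows from Dynkin's formula.

For (3), put $x:=i/n$ and fix $0<h\le1/2$. Let $Z'$ start at~$i$ and have
independent increments, making jumps~$j$ at rate $n\lambda_j(\phi_sx)$ at
time~$s$. Then $Z'(s)$ has mean $n\phi_sx$ and covariance of order~$ns$. The
rates are Lipschitz and bounded away from zero. So the relative entropy of the
law of~$Z'$ on $[0,h]$, with respect to that of~$\tZ$, is at most
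\[
   Cn\int_0^h{\mathbb E}|Z'(s)/n-\phi_sx|^2\,ds\le Ch^2 .
\]
By Pinsker's inequality and Theorem~\ref{th:llt},
\[
   \|\delta_iP_h-g_n(\cdot\,;\phi_hx,\Gamma_h)\|_1\le Ch+o(1),\qquad
   \Gamma_h:=\int_0^h\sigma^2(\phi_sx)\,ds .
\]
For $t\ge h$, let $\Gamma_t$ solve $\dot\Gamma=A\Gamma+\Gamma A^T+\sigma^2$
along the orbit of~$x$. By Lemma~\ref{lem:gauss} and Duhamel's formula, the
same estimate holds with $P_t$, $\phi_tx$ and~$\Gamma_t$, uniformly for
$t\le2$. For $1\le t\le2$, the eigenvalues of~$\Gamma_t$ lie between positive
constants that do not depend on~$h$. Let $n\to\infty$, and then $h\to0$.
\end{proof}

Given a basic sheet, and with $c_0$ as above, define
\[
   \Sigma_t:=c_0\Psi_{0,t}\Psi_{0,t}^T
      +\int_0^t\Psi_{s,t}\,\sigma^2(x_s)\,\Psi_{s,t}^T\,ds,\qquad
   \nu_{n,t}:=\la g_n(\cdot\,;x_t,\Sigma_t)\ra .
\]
The matrices $\Sigma_t$ and~$\Sigma(x)$ are uniformly bounded, by
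Lemma~\ref{lem:nbhd}\,(1). They are uniformly positive definite, because
$\sigma^2$ is and $A-\kappa Q$ is bounded. If only the last $S$ units of time
are kept in either integral, the result is one and the same continuous function
of the end point in $\R^d\times\mathcal G$, and the error is $O(e^{-\theta S})$.
Hence $\Sigma$ is continuous on~$\Lambda$. Since $\hU$ is uniformly attracted
to~$\hL$, it also follows that, for any continuous extension of~$\Sigma$,
\begin{equation}\label{Sconv}
   \|\Sigma_t-\Sigma(x_t)\|\to0\quad\text{as }t\to\infty,
\end{equation}
uniformly in~$u$ and in the sheet.

The next lemma explains why the damping can be introduced. For a single normal
law it changes the evolution by a term of order~$1$, but this term is almost a
divergence along the sheet.

\begin{lemma}\label{lem:defect}
For every basic sheet,
\[
   |(\nu_{n,t}\An)(i)-\dot\nu_{n,t}(i)|\ \le\
        C\e\,\la R_t\,g_n^*(i;x_t,\Sigma_t)\ra .
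\]
\end{lemma}

\begin{proof}
We have
$\dot\Sigma_t=A\Sigma_t+\Sigma_tA^T+\sigma^2-\kappa(Q_t\Sigma_t+\Sigma_tQ_t)$.
Evaluate $g$, $y$ and~$w$ at $(x_t,\Sigma_t)$. By Lemma~\ref{lem:gauss}
and~\eqref{Dg},
\[
   (\nu_{n,t}\An)(i)-\dot\nu_{n,t}(i)
      =\kappa\,\la(w\cdot Q_ty-k)\,g\ra+O(\e\la g^*\ra).
\]
Take $V:=g\,Q_t(i/n-x_t)=\e g\,Q_ty$. In $\dv_tV$, differentiating $g$ through
$x_t$ gives $(w\cdot Q_ty)g$, and differentiating the factor $i/n-x_t$ gives
$-kg$. The remaining terms involve $\nabla_tQ_t$ and $\nabla_t\Sigma_t$, both of
which are $O(R_t)$ by Lemma~\ref{lem:point}. Thus
\[
   \dv_tV=(w\cdot Q_ty-k)\,g+O(\e R_tg^*).
\]
Since $r_t|V|\le C\e R_tg^*$, the lemma follows from~\eqref{ibp}.
\end{proof}

We can now show that $\nu_n$ is nearly invariant, and that it attracts mixtures
over sheets whose width is a large multiple of the noise.

\begin{theorem}\label{th:mix}
\begin{enumerate}
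\item $\|\nu_n\An\|_1\le C\e$. If $F$ has no zero in~$\Lambda$, then also
\[
   |(\nu_n\An)(i)|\le C\e\int_\Lambda g_n^*(i;x,\Sigma(x))\,\mu(dx),\qquad i\in\Z^d .
\]
\item For each $\eta>0$, there are $L$ and $C_\eta$ such that, for large~$n$,
every basic sheet of width $L\e$ satisfies
\[
   \Bigl\|\frac1T\int_0^T\nu_{n,0}P_t\,dt-\nu_n\Bigr\|_1\le\eta
   \qquad\text{for }C_\eta\log n\le T\le(\log n)^2 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), take a basic sheet of width~$\ell_*$. By Fubini's theorem, its centre
can be chosen so that A4 holds at $x_0(u)$ for almost every~$u$. Fix $n$
and~$i$. By~\eqref{Sconv}, the time averages of $g_n(i;x_t,\Sigma_t)$ and
$g_n^*(i;x_t,\Sigma_t)$ converge, for almost every~$u$, to the
$\mu$-integrals of $g_n(i;x,\Sigma(x))$ and $g^*_n(i;x,\Sigma(x))$. The time
average of $\dot\nu_{n,t}(i)$ tends to zero. Hence Lemma~\ref{lem:defect} gives
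\[
   |(\nu_n\An)(i)|\le C\e\liminf_{T\to\infty}\frac1T\int_0^T
       \la R_t\,g_n^*(i;x_t,\Sigma_t)\ra\,dt .
\]
Summing over~$i$, and using Fatou's lemma and~\eqref{basic}, proves the first
claim. If there are no zeros, then $R_t\le e^{-\theta t}r_0+Cb$, and the second
claim follows by dominated convergence.

For (2), Duhamel's formula, Lemma~\ref{lem:defect} and~\eqref{basic} give
\begin{equation}\label{duh}
   \|\nu_{n,0}P_t-\nu_{n,t}\|_1\le C\e\int_0^t\la R_s\ra\,ds\le C(\e t+L^{-1}).
\end{equation}
Choose $L:=1/\eta$. Let $\widetilde\Sigma$ be a $C^1$ function on~$\R^d$, with
bounded derivative and with values in our convex set of covariances, that is
within~$\eta$ of~$\Sigma$ on~$\Lambda$. By \eqref{Dg} and~\eqref{Sconv},
replacing $\Sigma_t$ by $\widetilde\Sigma(x_t)$ changes $\nu_{n,t}$ by at most
$C\eta$ in norm, once $t$ exceeds a constant depending on~$\eta$. Replacing
$\Sigma$ by~$\widetilde\Sigma$ also changes $\nu_n$ by at most~$C\eta$. For any
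$f:\Z^d\to[-1,1]$, the function
\[
   h(x):=\sum_if(i)\,g_n(i;x,\widetilde\Sigma(x))
\]
satisfies $\|h\|_\infty\le C$ and $\|Dh\|_\infty\le C_\eta\sqrt n$. Apply
Theorem~\ref{th:equi} to a multiple of~$h$, and take the supremum over~$f$.
With~\eqref{duh}, this bounds the norm in~(2) by~$C\eta$, which suffices.
\end{proof}

\section{Local limit approximation for the equilibrium distribution}

By Poisson summation and the normal tail bound, $\nu_n$ has total mass
$1+O(e^{-cn})$, and gives mass $O(e^{-cn})$ to the complement of~$nB$. Let
$\bar\nu_n$ denote $\nu_n$ normalized to be a probability distribution.

The first lemma of this section gives the contraction. Although the process
starts from a single state, after unit time its law contains a fixed fraction
of a mixture of the kind considered in Theorem~\ref{th:mix}\,(2).

\begin{lemma}\label{lem:contr}
There are positive constants $T_0$, $C_1$ and~$c_*$ such that, with
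\[
   T:=C_1\log n\qquad\text{and}\qquad \bP:=\frac1T\int_{T_0}^{T_0+T}P_t\,dt,
\]
any two probability distributions $\pi$ and~$\pi'$ on~$\Z^d$ satisfy
\[
   \|(\pi-\pi')\bP\|_1\le(1-c_*)\|\pi-\pi'\|_1+4(\pi+\pi')(\Z^d\setminus nB).
\]
Moreover, Lemma~\ref{lem:early}\,(1) holds with this~$T_0$ and with $B'=B$.
\end{lemma}

\begin{proof}
Take $L$ and $C_\eta$ from Theorem~\ref{th:mix}\,(2), with $\eta=1/8$. Consider
first a state~$l$ such that $x:=l/n$ is within~$\ell_*$ of~$\Lambda_0$, and the
basic sheet with centre~$x$ and width~$L\e$. We have
$|x_0(u)-\phi_{u_1}x|\le CL\e$. Using $|y+v|^2\le2|y|^2+2|v|^2$, we see that
there is a constant $c_L>0$ such that
\[
   g_n(\cdot\,;\phi_{u_1}x,\Gamma)\ \ge\ c_L\,g_n(\cdot\,;x_0(u),c_0I)
   \qquad\text{if }2c_0I\le\Gamma\le c_1I .
\]
By Lemma~\ref{lem:early}\,(3), the right hand side is thus a lower bound for
$\delta_lP_{u_1}$, apart from a measure of mass $o(1)$. Integrate
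against~$\rho$, whose first marginal has a bounded density. This gives
\[
   \int_1^2\delta_lP_s\,ds\ \ge\ c'\nu_{n,0}-e_l,
\]
where $0<c'\le1$, $e_l\ge0$, and $\|e_l\|_1\to0$ uniformly in~$l$. Now apply
$P_t$ and integrate over $0\le t\le T/2$. If $C_1\ge2C_\eta$, then
Theorem~\ref{th:mix}\,(2) gives
\begin{equation}\label{minor}
   \int_0^{T/2+2}\delta_lP_t\,dt\ \ge\ \tfrac12c'T\,(\nu_n-e_l'),
   \qquad e'_l\ge0,\quad\|e_l'\|_1\le\tfrac16 .
\end{equation}

Let $B'\subset B$ be a neighbourhood of~$\Lambda$ so small that every point of
$B'\setminus\bigcup_zN_z$ is within~$\ell_*$ of~$\Lambda_0$, and take $T_0$
from Lemma~\ref{lem:early}\,(1). Start the process at $i\in nB$, and let $\tau$
be the first time $t\ge T_0$ at which it is outside $\bigcup_znN_z$. By
Lemma~\ref{lem:early}\,(1) and~(2), if $C_1$ is large enough, there is
probability at least $1/2$ that $\tau\le T_0+T/4$ and $\tZ(\tau)\in nB'$. The
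strong Markov property and~\eqref{minor} then give
\[
   \delta_i\bP\ \ge\ \tfrac14c'(\nu_n-e_i''),\qquad e_i''\ge0,\quad
   \|e_i''\|_1\le\tfrac16 .
\]
Hence, for $i,i'\in nB$, the minimum of $\delta_i\bP$ and $\delta_{i'}\bP$ has
mass at least $c_*:=c'/8$. This proves the lemma for distributions supported
by~$nB$. The general case follows by conditioning $\pi$ and~$\pi'$ on~$nB$.
\end{proof}

The second lemma is the only place in which subinvariance is used.

\begin{lemma}\label{lem:sub}
For $T_0\le t\le n$, we have $\|\Pi_n^BP_t-\Pi_n^B\|_1\le2e^{-cn}$.
\end{lemma}

\begin{proof}
Let $P_t^\circ$ be the semigroup killed on leaving~$nU$, which is the same for
$Z_n$ and~$\tZ$. Let $\pi$ be the restriction of $\Pi_n^BP_t^\circ$ to~$nB$.
Clearly $\pi\le\Pi_n^BP_t$, and subinvariance gives $\pi\le\Pi_n^B$. By
Lemma~\ref{lem:early}\,(1), $\pi$ has mass at least $1-e^{-cn}$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{th:tv}.}
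By Theorem~\ref{th:mix}\,(1), $\|\nu_nP_t-\nu_n\|_1\le C\e t$. Hence
$\|\bar\nu_n\bP-\bar\nu_n\|_1\le C\e\log n$. For any probability
distribution~$\pi$,
\[
   \|\pi-\bar\nu_n\|_1\le\|\pi-\pi\bP\|_1+\|(\pi-\bar\nu_n)\bP\|_1
        +\|\bar\nu_n\bP-\bar\nu_n\|_1 .
\]
Applying Lemma~\ref{lem:contr} to the middle term and rearranging, we obtain
\begin{equation}\label{stein}
   \|\pi-\nu_n\|_1\ \le\ C\bigl\{\|\pi-\pi\bP\|_1+\pi(\Z^d\setminus nB)
        +\e\log n\bigr\}.
\end{equation}
Now take $\pi=\Pi_n^B$ and use Lemma~\ref{lem:sub}. \hfill$\square$

\medskip
\noindent{\it Proof of Theorem~\ref{th:local}.}
Fix $K$. Split the integral in Theorem~\ref{th:mix}\,(1) according to whether
$|y|\le K'\sqrt{\log n}$ or not, with $K'$ large. This gives
\[
   |\nu_n\An|\le\beta_n\nu_n+e_n,\qquad \beta_n:=C_K\,\e(\log n)^{3/2},\qquad
   e_n\ge0,\quad\|e_n\|_1\le n^{-K-1}.
\]
The derivative of $e^{\mp\beta_nt}\nu_nP_t$ is
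$e^{\mp\beta_nt}(\nu_n\An\mp\beta_n\nu_n)P_t$, and $P_t$ preserves order and
mass. Hence, for all $i$ and~$t$,
\begin{equation}\label{ratio}
   |(\nu_nP_t)(i)-\nu_n(i)|\ \le\ (e^{\beta_nt}-1)\,\nu_n(i)+te^{\beta_nt}n^{-K-1}.
\end{equation}

Let $m:=\lceil c_*^{-1}K\log n\rceil$. For each $m'\le m$, the kernel
$\bP^{m'}$ is an average of the $P_t$ over times $t=O((\log n)^2)$. By
Lemma~\ref{lem:early}\,(1), the distributions $\Pi_n^B\bP^{m'}$ and
$\bar\nu_n\bP^{m'}$ give mass $O(e^{-cn})$ to the complement of~$nB$. So
Lemma~\ref{lem:contr}, applied $m$ times, and Lemma~\ref{lem:sub} give
\[
   \|\Pi_n^B-\nu_n\bP^m\|_1\le2(1-c_*)^m+O(me^{-cn})=O(n^{-K}).
\]
On the other hand, by~\eqref{ratio},
\[
   |(\nu_n\bP^m)(i)-\nu_n(i)|\le C_K\beta_n(\log n)^2\,\nu_n(i)+C_Kn^{-K}.
\]
Adding these two bounds completes the proof. \hfill$\square$

\medskip
\noindent{\it Proof of Corollary~\ref{cor}.}
For part~1, let $X$ have law~$\mu$. Given~$X$, let $I$ have the law on
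$\Z^d\cap nB$ proportional to $g_n(\cdot\,;X,\Sigma(X))$. The normalizing
constant is $1+O(e^{-cn})$. By Theorem~\ref{th:tv}, the law of~$I$ is within
$O(\e\log n)$ of~$\Pi_n^B$. Both are supported by the same set of $O(n^d)$
states, so their entropies differ by~$O(1)$. Put
$X':=\lfloor\sqrt nX\rfloor$, taken coordinatewise. Then
$H(X')=H_\mu(n^{-1/2})$, and
\[
   H(I)=H(X')+H(I\mid X')-H(X'\mid I).
\]
A random vector in~$\Z^d$ with mean square distance~$v$ from a given point has
entropy at most $\frac d2\log(1+v)+C$. Since ${\mathbb E}(|I-nX|^2\mid X)\le Cn$,
this gives $H(X'\mid I)\le C$ and $H(I\mid X')\le\frac d2\log n+C$. Finally,
$H(I\mid X')\ge\frac d2\log n-C$, because $g_n\le Cn^{-d/2}$.

For part~2, take $\pi:=S^{-1}\int_0^S\delta_iP_t\,dt$ in~\eqref{stein}. We have
$\|\pi-\pi\bP\|_1\le2(T_0+T)/S$. By Lemma~\ref{lem:early}\,(1),
$\pi(\Z^d\setminus nB)\le T_0/S+e^{-cn}$, and replacing $\tZ$ by~$Z_n$ costs
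only $O(e^{-cn})$. \hfill$\square$

\setcounter{section}{5}
\setcounter{theorem}{0}
\section*{Appendix}

We state here the known results that were quoted above. The first is the
exponential form of the law of large numbers; see Kurtz~(1981) and Darling \&
Norris~(2008, Section~4).

\begin{theorem}\label{th:lln}
Suppose that $J$ is finite and the $\lambda_j$ are bounded and Lipschitz. For
any $T,\eta>0$, there are $C,c>0$ such that, for all $n$ and~$i$,
\[
   \pr_i\Bigl[\sup_{t\le T}|\tZ(t)/n-\phi_t(i/n)|>\eta\Bigr]\le Ce^{-cn}.
\]
\end{theorem}

The second is the classical lattice local limit theorem; see Bhattacharya \&
Ranga Rao~(1976, Section~22). The uniformity comes from the usual proof by
Fourier inversion, since the characteristic function is bounded in modulus by
$e^{-cn|s|^2}$ for $s\in[-\pi,\pi]^d$.

\begin{theorem}\label{th:llt}
Let the finite set $J$ generate~$\Z^d$, and let $X_j\sim{\rm Po}(nm_j)$,
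$j\in J$, be independent. Then, uniformly for the $m_j$ in compact subsets of
$(0,\infty)$,
\[
   \sum_{i\in\Z^d}\Bigl|\pr\Bigl[\sum_jjX_j=i\Bigr]
      -g_n\Bigl(i;\sum_jjm_j,\sum_jjj^Tm_j\Bigr)\Bigr|\ \to\ 0 .
\]
\end{theorem}

The last result is not used in the proofs, and serves only to verify
Assumption~A4. It is due to Bowen \& Ruelle~(1975) when there are no zeros, and
to Ara\'ujo, Pacifico, Pujals \& Viana~(2009) in three dimensions. The general
case follows from Leplaideur \& Yang~(2017) and Ara\'ujo~(2021, Theorem~A).

\begin{theorem}\label{th:srb}
If $F$ is of class $C^2$, Assumptions A2 and~A3 hold with $k\ge2$, and
$\Lambda$ contains a dense forward orbit, then A4 holds, and $\mu$ is the unique
SRB measure on~$\Lambda$.
\end{theorem}

\end{document}
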